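# One-loop graviton corrections to Maxwell's equations in a gravitational plane wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the complete one-loop graviton correction to Maxwell's equations on an arbitrary vacuum plane wave, to all orders in the curvature and for all wavelengths. Its effect on photon propagation is gauge independent. Each helicity sees an effective metric that is fixed by the Jacobi fields of the background. Apart from one local term with a free coefficient, there is no linear birefringence. The refractive index has a soft-graviton divergence, which cancels when light is compared with gravitational waves crossing the same background. The polarisation-averaged difference is finite, has no free parameter, and equals $137G/15\pi$ times an explicit functional of the curvature. In a weak pulse, light lags behind gravitational waves by an amount that we give in closed form. In the Penrose limit of the Schwarzschild photon orbit the two average speeds coincide. As a check, we recover the known spin dependence of the quantum bending angle.

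## I. INTRODUCTION

A photon travelling through curved spacetime is surrounded by virtual particles, and tidal forces act on this cloud. The vacuum therefore acquires a refractive index. For electron loops the index was found at low frequency by Drummond and Hathrell [1]. Hollowood and Shore [2] obtained it at all frequencies by working in a gravitational plane wave, where the loop can be expressed through Jacobi fields. Stanley and Hollowood [3] did the same for a graviton dressed by a loop of massive scalars.

The cloud also contains gravitons, whose effect can be computed in effective field theory [4]. Dalvit, Mazzitelli and Molina-París [5] derived a correction to Maxwell's equations proportional to the coincidence limit of the graviton two-point function. They predicted a change in the speed of light of order $G/L^2$, with $L$ a length scale of the background, and birefringence in spherically symmetric spacetimes. Their term is the diagram with one four-point vertex. The diagram with two three-point vertices, which is of the same order, was not included, and the gauge dependence was left aside.

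Both diagrams were later computed in flat space [6] and in de Sitter space [7], with gauge dependent results. Katuwal and Woodard [8] removed the gauge dependence in flat space, and this programme has recently been extended to a scalar field in de Sitter space [9]. Scattering amplitudes give the gauge independent quantum bending of scalars, photons and gravitons, to first order in the field of the source [10,11]. To our knowledge, the literature contains no graviton correction to photon propagation that is complete, gauge independent and valid to all orders in the curvature.

In this paper we derive such a correction for vacuum plane waves with arbitrary profile and polarisation. The corrected Maxwell's equations are Eqs. (14) and (15). We also compute the one-loop propagation of the graviton itself, which provides a reference against which the speed of light can be measured. The comparison is Eq. (19), our main result.

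Several ingredients are borrowed. The geometric kernel that we find has the structure obtained in Ref. [3] for a matter loop. Cubic vertices in light-cone gauge go back to Ref. [12], and three-point amplitudes on plane waves to Ref. [13]. The reduction of a loop to a two-dimensional Schrödinger problem is familiar from radiation in dense media [14]. Gravitons were used as a reference for photon time delays in Ref. [15].

Section II contains the derivation of the effective equations and the proof of gauge independence. The dispersion relations are analysed in Section III. Section IV treats three examples, and we conclude in Section V. Two longer calculations are placed in the appendices.

## II. EFFECTIVE EQUATIONS OF MOTION

### A. Background and physical modes

We work with signature $(-+++)$ and $\hbar=c=1$. The action is

$$
S=\int d^4x\sqrt{-g}\left(\frac{2}{\kappa^2}R-\frac14F_{\mu\nu}F^{\mu\nu}\right),\qquad \kappa^2=32\pi G, \tag{1}
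$$

and we expand $g_{\mu\nu}\to g_{\mu\nu}+\kappa h_{\mu\nu}$ around

$$
ds^2=-2\,du\,dv-2V\,du^2+d\mathbf x^2,\qquad V=\tfrac12\,\mathcal E_{ij}(u)\,x^ix^j,\qquad \mathcal E_{ii}=0 . \tag{2}
$$

The tidal matrix $\mathcal E_{ij}=R_{uiuj}$ is otherwise arbitrary. Unless stated otherwise, it is bounded and vanishes outside a finite interval. The vector $\partial_v$ is covariantly constant. The only non-zero Christoffel symbols are $\Gamma^v_{uu}$, $\Gamma^v_{ui}$ and $\Gamma^i_{uu}$, and every non-zero component of $R_{\mu\nu\rho\sigma}$ carries an index $u$.

We choose the light-cone gauge $A_v=h_{v\mu}=0$, that is, $A^u=h^{u\mu}=0$. The linearized equations with an index $v$ are

$$
\partial_v\nabla\!\cdot\!A=0,\qquad \partial_v^2h=0,\qquad \partial_v(\nabla^\mu h_{\mu\nu}-\partial_\nu h)=0 .
$$

For modes that depend on $v$ they reduce to their flat form,

$$
\partial_\mu A^\mu=0,\qquad h_{ii}=0,\qquad \partial_\mu h^{\mu\nu}=0, \tag{3}
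$$

and determine $A^v$ and $h^{v\mu}$. The remaining components $A_i$ and $h_{ij}$ obey the scalar wave equation, with $\Box=-2\partial_u\partial_v+2V\partial_v^2+\partial_i\partial_i$. A mode $e^{-ikv}\psi(u,\mathbf x)$ of any helicity thus satisfies

$$
i\partial_u\psi=H_k\psi,\qquad H_k=-\frac{\partial_i\partial_i}{2k}+kV . \tag{4}
$$

We denote the evolution operator of this equation by $U_k(u,u')$.

The modes with $k>0$ have positive frequency both before and after the wave, and they define the vacuum that we use. No particles are created, and the background receives no vacuum polarisation [16]. At fixed $k>0$ the propagator of a physical component is $\theta(u-u')U_k(u,u')/2k$.

In the presence of sources the constraints are still solved by inverting $\partial_v$ alone, and the same holds for the ghost operator. The full propagators are therefore sums over physical modes, plus instantaneous terms that are local in $u$ and $\mathbf x$.

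### B. Diagrams that contribute

Let the external particle have longitudinal momentum $p>0$. We use dimensional regularization, adding flat transverse dimensions. Soft gravitons are regulated by keeping internal lines with $|k|>\delta\,p$.

At $u=u'$, the operator $U_k$ and its $u$ derivatives are differential operators in $\mathbf x$. A loop whose lines are all evaluated at equal $u$ is then the integral of a polynomial in the transverse momentum, and it vanishes. This removes:

- the diagram with a four-point vertex, which is the term of Ref. [5];
- tadpoles and ghost loops;
- bubbles in which one line is instantaneous;
- bubbles with $k<0$ or $k>p$, whose two lines carry opposite step functions.

The same argument allows us to drop total $u$ derivatives from a vertex, with the usual adiabatic switching at infinity. A line with exactly $k=0$ is also instantaneous, so it could only add a local term. We return to local terms below Eq. (15).

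What remains is the bubble in which the particle splits into two physical quanta with momenta $zp$ and $(1-z)p$, where $0<z<1$.

### C. The loop

Let $\mathbf P$ be the relative transverse momentum of the pair. Define the circular polarisation vectors $\mathbf e_\pm=(1,\pm i)/\sqrt2$ and the components $P_\pm=\mathbf e_\pm\cdot\mathbf P$. We show in Appendix A that the cubic vertices do not depend on $V$, and that each has the form $\kappa f(z)P_{-\sigma}^2$ with $\sigma=\pm$.

The table lists all the channels for a parent of positive helicity. The first daughter carries the fraction $z$. Reversing all helicities reverses $\sigma$. For later use we include the weight

$$
w(z)=g\,z^2(1-z)^2f(z)^2, \tag{5}
$$

where $g=1/2$ for identical daughters and $g=1$ otherwise. The last column omits terms that vanish as $\delta\to0$.

| Channel | $\sigma$ | $f(z)$ | $w(z)$ | $\int_\delta^{1-\delta}w\,dz$ |
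|---|---|---|---|---|
| $\gamma^+\to h^+\gamma^+$ | $+$ | $1/[z^2(1-z)]$ | $1/z^2$ | $1/\delta-1$ |
| $\gamma^+\to h^-\gamma^+$ | $-$ | $(1-z)/z^2$ | $(1-z)^4/z^2$ | $1/\delta+4\ln\delta+10/3$ |
| $h^+\to h^+h^+$ | $+$ | $1/[z^2(1-z)^2]$ | $1/[2z^2(1-z)^2]$ | $1/\delta-2\ln\delta-1$ |
| $h^+\to h^-h^+$ | $-$ | $(1-z)^2/z^2$ | $(1-z)^6/z^2$ | $1/\delta+6\ln\delta+77/10$ |
| $h^+\to\gamma^+\gamma^-$ | $-$ | $z/(1-z)$ | $z^4$ | $1/5$ |

No vertex changes the helicity of a photon, as expected from electric-magnetic duality [17].

Since $V$ is quadratic, the Hamiltonian of the pair separates into a centre-of-mass part and a relative part,

$$
H_{zp}(\mathbf x_1)+H_{(1-z)p}(\mathbf x_2)=H_p(\mathbf X)+H_\mu(\mathbf x),\qquad \mu=z(1-z)p, \tag{6}
$$

where $\mathbf X=z\mathbf x_1+(1-z)\mathbf x_2$ and $\mathbf x=\mathbf x_1-\mathbf x_2$. The centre of mass moves exactly like the parent. The vertices create and destroy the pair in the position eigenstate $|0\rangle$ at $\mathbf x=0$.

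Each field is expanded with the measure $dk/\sqrt{4\pi k}$, and the $v$ integral at a vertex gives $2\pi$ times a delta function. The loop measure is therefore

$$
\frac{(2\pi)^2\,p\,dz}{(4\pi)^3\,p^3z(1-z)}=\frac{dz}{16\pi p^2z(1-z)} .
$$

Second-order perturbation theory gives, for the helicity-preserving part,

$$
(i\partial_u-H_p)\psi(u)=-i\sum_{\rm channels}\int\frac{g\,\kappa^2f^2\,dz}{16\pi p^2z(1-z)}\int_{-\infty}^u\!du'\,\langle0|P_\sigma^2\,U_\mu(u,u')\,P_{-\sigma}^2|0\rangle\;U_p(u,u')\psi(u'). \tag{7}
$$

This equation is retarded in $u$. To first order in $G$ we may replace $U_p(u,u')\psi(u')$ by $\psi(u)$.

The relative propagator is Gaussian. Let $B(u,u')$ be the matrix of Jacobi fields defined by

$$
\partial_u^2B=-\mathcal E(u)B,\qquad B(u',u')=0,\qquad \partial_uB|_{u=u'}=1, \tag{8}
$$

and set $S=(\partial_uB)B^{-1}$ and $S'=-B^{-1}\partial_{u'}B$. Then

$$
\langle\mathbf x|U_\mu|\mathbf y\rangle=\frac{\mu}{2\pi i\sqrt{\det B}}\exp\left[\frac{i\mu}2\left(\mathbf x\cdot S\mathbf x-2\,\mathbf y\cdot B^{-1}\mathbf x+\mathbf y\cdot S'\mathbf y\right)\right]. \tag{9}
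$$

Applying $(\mathbf e_\sigma\cdot\partial_{\mathbf x})^2(\mathbf e_{-\sigma}\cdot\partial_{\mathbf y})^2$ at the origin, we find

$$
\langle0|P_\sigma^2U_\mu P_{-\sigma}^2|0\rangle=\frac{i\mu^3}{\pi}K_\sigma(u,u'), \tag{10}
$$

$$
K_\sigma=\frac{1}{\sqrt{\det B}}\left[(\mathbf e_{-\sigma}\cdot B^{-1}\mathbf e_\sigma)^2+\tfrac12(\mathbf e_\sigma\cdot S\,\mathbf e_\sigma)(\mathbf e_{-\sigma}\cdot S'\mathbf e_{-\sigma})\right]. \tag{11}
$$

The kernel is singular at conjugate points, where $\det B=0$. To define it there, insert $e^{-\epsilon\mathbf P^2/2\mu}$ at each vertex. This replaces $B$ by $B-i\epsilon(\partial_u-\partial_{u'})B+O(\epsilon^2)$. The zeros and the square root are thus treated with $\tau\to\tau-i0$, where $\tau=u-u'$.

In flat space $K_\sigma=\tau^{-3}$, whose integral is scaleless and vanishes. The term linear in $\mathcal E$ is invariant under transverse rotations, so it is proportional to $\mathcal E_{ii}=0$. This holds in any dimension. It follows that $K_\sigma-\tau^{-3}=O(\tau)$, and

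$$
N_\sigma(u)=\int_{-\infty}^udu'\left[K_\sigma(u,u')-\frac1{(u-u')^3}\right] \tag{12}
$$

is ultraviolet finite. Equation (7) becomes $(i\partial_u-H_p)\psi=p\,\delta V\,\psi$, with

$$
\delta V(u)=\frac{2G}{\pi}\sum_{\rm channels}N_\sigma(u)\int dz\,w(z). \tag{13}
$$

In particular, for a photon of helicity $\pm$,

$$
\delta V^\gamma_\pm(u)=\frac{2G}{\pi}\int_\delta^1\frac{dz}{z^2}\left[N_\pm(u)+(1-z)^4N_\mp(u)\right]. \tag{14}
$$

Write the positive-frequency part of the potential as $\mathbf A=A_+\mathbf e_++A_-\mathbf e_-$. The corrected Maxwell's equations are

$$
\left(\Box+2\,\delta V^\gamma_\pm\,\partial_v^2\right)A_\pm=8\xi\,(\mathbf e_\mp\cdot\mathcal E\,\mathbf e_\mp)\,\partial_v^2A_\mp . \tag{15}
$$

The right-hand side comes from the operator $\xi R^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma}$. On a vacuum background this is the only parity-even local operator that affects photons at this order, and $\xi$ is a free parameter of the effective theory.

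The loop can flip the helicity only through a term of this form. In $D$ dimensions the flip kernel is $O(D-4)$ for $\tau>0$, so it survives only where the $\tau$ integral has a pole. The pole comes from the term $\mathcal E_{ij}/\tau$, and its finite remnant is absorbed in $\xi$.

For the graviton there is no such ambiguity. Terms quadratic in the curvature either vanish on shell or are topological.

### D. Gauge independence

Suppose that the graviton is quantized instead with the gauge-breaking term

$$
-\frac1{2\alpha}\left(\nabla^\nu h_{\mu\nu}-\tfrac\beta2\nabla_\mu h\right)^2,\qquad \beta\neq2 .
$$

Its propagator changes by $\nabla_{(\mu}\Xi_{\nu)\rho\sigma}$ plus the transposed term. Here $\Xi$ is composed of derivatives, powers of $\partial_v^{-1}$ and Green functions of wave operators. At fixed $k>0$ these Green functions are retarded in $u$ and local at $u=u'$. By the argument of Section II B, every coincidence limit of $\Xi$ vanishes. This disposes of the change in the four-point diagram.

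In the bubble we integrate by parts and use

$$
\nabla_\mu T^{\mu\nu}=F^\nu{}_\alpha\nabla_\mu F^{\mu\alpha}.
$$

When the divergence acts on an on-shell external photon it gives zero. When it acts on the internal photon it turns the propagator into a delta function, leaving a coincidence limit of $\Xi$, which again vanishes. The photon gauge plays no role, because only $F_{\mu\nu}$ enters the vertices.

The on-shell photon amplitude is therefore gauge independent, separately for each $z$. The graviton amplitude also involves only physical modes and on-shell vertices, and for it we rely on the standard gauge independence of the $S$ matrix.

A rescaling of the field can still change $\delta V(u)$ by a total derivative. The invariant quantities are its integral across the wave and its value in a stationary background.

## III. DISPERSION RELATIONS

For $\xi=0$, Eq. (15) is the wave equation in the metric (2) with $V\to V+\delta V$. The dispersion relation, and the index measured by an observer who sees the frequency $\omega$, are

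$$
g^{\mu\nu}k_\mu k_\nu+2\,\delta V\,p^2=0,\qquad n-1=-\frac{p^2}{\omega^2}\,\delta V . \tag{16}
$$

The ratio $p/\omega$ depends only on the direction of the ray. At fixed $\delta$ the index is therefore independent of the frequency. No short-wavelength approximation was used to obtain Eq. (15). The order of magnitude $G/L^2$ estimated in Ref. [5] is confirmed, but in the present gauge the whole effect comes from the diagram omitted there.

Crossing the wave multiplies the amplitude by $\exp(-ip\int\delta V\,du)$. We define

$$
N=\tfrac12(N_++N_-),\qquad \chi=\int_{-\infty}^\infty N(u)\,du . \tag{17}
$$

This integral converges. When $u$ and $u'$ lie on the same side of the wave, the integrand of Eq. (12) is zero. When they lie at distances $s$ after it and $t$ before it, $B$ is linear in each of $s$ and $t$. We assume the generic case in which the coefficient of $st$ is invertible. For large $s$ we then have $B^{-1}=O(1/s)$, and the traceless part of $S$ is $O(1/s^2)$. Hence $K_\sigma=O(s^{-3})$, and likewise in $t$.

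The non-local correction is diagonal in helicity, so it causes no linear birefringence. The two helicities differ by

$$
\delta V^\gamma_+-\delta V^\gamma_-=\frac{2G}\pi\left(4\ln\frac1\delta-\frac{13}3\right)(N_+-N_-). \tag{18}
$$

If the background has a fixed linear polarisation, then $B$, $S$ and $S'$ are diagonal and $N_+=N_-$. In that case there is no circular birefringence either.

We now average over helicities. For gravitons, which can flip their helicity, this means taking half the trace of the $2\times2$ matrix $\delta V$. The term in $\xi$ is traceless and drops out. Equation (13) gives $\overline{\delta V}=(2G/\pi)WN$, where $W$ is the sum of the entries in the last column of the table:

$$
W_\gamma=\frac2\delta+4\ln\delta+\frac73,\qquad W_h=\frac2\delta+4\ln\delta+\frac{67}{10}+\frac15 .
$$

The divergent parts are equal, in keeping with the universality of soft gravitons [18]. The cancellation takes place in the integrand. By the symmetry $z\leftrightarrow1-z$, the weight of $h^+\to h^+h^+$ can be replaced by $1/z^2+2/z$, and then

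$$
W_h-W_\gamma=\int_0^1dz\,\left(9-16z+14z^2-6z^3+2z^4\right)=\frac{137}{30}.
$$

The cutoff can now be removed. A factor $e^{-ip\int\delta V du}$ shifts a wave packet in $v$ by $-\mathrm{Re}\int\delta V\,du$. Light therefore emerges later than a gravitational wave sent along the same ray, by an average amount $\Delta v$ given by

$$
\boxed{\;\overline{\delta V}{}^{\,h}-\overline{\delta V}{}^{\,\gamma}=\frac{137\,G}{15\pi}\,N(u),\qquad \Delta v=\frac{137\,G}{15\pi}\,\mathrm{Re}\,\chi\; } \tag{19}
$$

This result is exact in the curvature and independent of the frequency. It contains neither a cutoff nor an undetermined coupling.

A massless scalar can also serve as the reference. It has $f=1/z^2$ for both values of $\sigma$, so $W_\phi=2/\delta+4\ln\delta$ and $W_\gamma-W_\phi=7/3$. Its presence adds the channel $h\to\phi\phi$, with weight $\frac12z^2(1-z)^2$ and integral $1/60$. This channel reproduces the massless limit of the result of Ref. [3].

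## IV. EXAMPLES

### A. WEAK PULSE

Consider a pulse with transverse traceless strain $\bar h_{ij}(u)$, of amplitude $\bar h\ll1$ and duration $L$. The strain vanishes outside the pulse, and $\mathcal E=-\frac12\partial_u^2\bar h$. The pulse acts as a weak lens, with inverse focal length

$$
\Phi=\frac18\int du\ \mathrm{tr}\,(\partial_u\bar h)^2 . \tag{20}
$$

In Appendix B we show that

$$
\chi=\frac18\int du_1du_2\ \mathrm{tr}\big[\mathcal E(u_1)\mathcal E(u_2)\big]\,|u_1-u_2|\ln\big(\Phi|u_1-u_2|\big)-\frac{i\pi}2\Phi+O(\bar h\,\Phi). \tag{21}
$$

This is not analytic in the amplitude. At second order in $\bar h$ the loop has a logarithmic divergence at long times, and the exact kernel cuts it off at the focal length $1/\Phi$.

Let $d\Phi(q)$ be the part of $\Phi$ carried by the frequency $q>0$ conjugate to $u$. We use the Fourier transforms

$$
\int_0^\infty \ell\cos q\ell\;d\ell=-\frac1{q^2},\qquad \int_0^\infty\ell\ln\ell\,\cos q\ell\;d\ell=\frac{\ln q+\gamma_E-1}{q^2},
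$$

where $\gamma_E$ is Euler's constant. They give

$$
\mathrm{Re}\,\chi=\frac12\int d\Phi(q)\left[\ln\frac q\Phi+\gamma_E-1\right].
$$

In a frame where the probe meets the pulse head on, $u,v=(t\mp x^3)/\sqrt2$. Then $\Delta t=\sqrt2\,\Delta v$, $q=\sqrt2\,\Omega$ and $\Phi=4\sqrt2\,\pi G\mathcal F$. Here $\Omega$ is the angular frequency and $\mathcal F$ is the energy per unit area carried by the pulse. Equation (19) becomes

$$
\Delta t=\frac{548}{15}\,G^2\int d\mathcal F(\Omega)\left[\ln\frac{\Omega}{4\pi G\mathcal F}+\gamma_E-1\right]. \tag{22}
$$

The logarithm is of order $\ln(1/\bar h^2)$, so the delay is positive. In every sufficiently weak pulse of this kind, light arrives after gravitational waves.

### B. SYMMETRIC PLANE WAVE

The stationary wave $\mathcal E=\mathrm{diag}(\nu^2,-\nu^2)$ is the Penrose limit of Schwarzschild spacetime along the circular photon orbit [2]. Here $B=\nu^{-1}\mathrm{diag}(\sin\theta,\sinh\theta)$ with $\theta=\nu\tau$, and

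$$
K_\pm=\frac{\nu^3}{\sqrt{\sin\theta\,\sinh\theta}}\left[\frac14\left(\frac1{\sin\theta}+\frac1{\sinh\theta}\right)^2+\frac18(\cot\theta-\coth\theta)^2\right]=\frac1{\tau^3}\left(1+\frac{\theta^4}{10}+\dots\right). \tag{23}
$$

All singularities lie on the real and imaginary axes, and the kernel decays exponentially between them. We can therefore rotate the contour in Eq. (12) to $\theta=re^{-i\pi/4}$.

Exchanging the two transverse axes sends $\nu^2\to-\nu^2$ and leaves $K_\pm$ unchanged. Hence $\tau^3K_\pm$ is a power series in $\theta^4$ with real coefficients. By analytic continuation it equals a real function $\mathcal K(r)$ along the whole rotated contour, and

$$
N_\pm=i\nu^2\int_0^\infty\frac{dr}{r^3}\,\big[\mathcal K(r)-1\big]. \tag{24}
$$

The non-local correction is purely absorptive and is the same for both helicities. The average speeds of light and gravity are equal in this background. The birefringence predicted in Ref. [5] for tangential rays has no counterpart here beyond the local term in $\xi$.

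### C. SHOCK WAVE AND THE BENDING ANGLE

The derivation of the vertices does not require $V$ to be quadratic. We can therefore test the weights against the amplitude calculations of Refs. [10,11], using a shock wave $V=\delta(u)V_0(\mathbf x)$. The shock has a source and is not a vacuum solution everywhere, so this subsection is a check and not part of the derivation.

Each of the two $u$ integrals in the loop now gives an energy denominator $\mathbf P^2/2\mu$. The Fourier transform of $2\mu P_\pm^2/\mathbf P^2$ has modulus $\mu/\pi\mathbf x^2$. The amplitude at impact parameter $\boldsymbol\rho$ is thus multiplied by

$$
1+\frac{2G}{\pi^2}\sum_{\rm channels}\int\frac{w(z)\,dz}{z(1-z)}\int\frac{d^2x}{|\mathbf x|^4}\left(e^{-i\Delta}-1\right), \tag{25}
$$

$$
\Delta=p\left[zV_0(\boldsymbol\rho+(1-z)\mathbf x)+(1-z)V_0(\boldsymbol\rho-z\mathbf x)-V_0(\boldsymbol\rho)\right].
$$

This is the virtual counterpart of the rescattering formula of Ref. [19].

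For a source of longitudinal momentum $Q$ we have $V_0=4GQ\ln|\mathbf x|$. The angular average of $\ln(|\boldsymbol\rho+\mathbf y|/\rho)$ is zero for $|\mathbf y|<\rho$ and $\ln(|\mathbf y|/\rho)$ otherwise. It follows that

$$
\int\frac{d^2x}{|\mathbf x|^4}\,\Delta=\frac{2\pi GQp\,z(1-z)}{\rho^2}.
$$

To first order in $Q$, the phase changes by $-4G^2Qp\,W/\pi\rho^2$.

For a static mass $M$ we replace $Qp$ by $M\omega$. The bending angle then contains a term $8c_1G^2M/\pi\rho^3$, and our loop contributes $-W$ to $c_1$.

A matter field also polarises the exchanged graviton. The flat kernel multiplies its propagator by $1-(G/2\pi)W_{\rm pair}\,q^2\ln q^2$, where $W_{\rm pair}=1/5$ for photons and $1/60$ for a scalar. This contributes $+W_{\rm pair}$ to $c_1$.

For theories containing only gravity, the source and the field of the projectile, Table I of Ref. [11] gives

$$
c_1^\phi=\frac{371}{120},\qquad c_1^\gamma=\frac{113}{120},\qquad c_1^h=-\frac{29}8 .
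$$

For the same theories our weights give

$$
c_1^\gamma-c_1^\phi=-\frac73+\frac15-\frac1{60}=-\frac{43}{20},\qquad c_1^h-c_1^\gamma=-\left(\frac{67}{10}-\frac73\right)-\frac15=-\frac{137}{30}. \tag{26}
$$

Both differences agree exactly with those values. This checks the sign, the normalization and the rational coefficient in Eq. (19) against an independent covariant calculation.

## V. CONCLUSIONS

We have computed all one-loop graviton corrections to the propagation of light in a vacuum plane wave. The result is gauge independent and exact in the curvature. It amounts to a complex shift of the metric function $V$, which depends on the curvature along the past of the ray. The non-local part conserves helicity, so linear birefringence can come only from the local coupling $\xi$.

The index of a single species depends on the soft cutoff, and so does the helicity splitting (18). The average difference between light and gravitational waves does not. It is a parameter-free prediction of Einstein–Maxwell theory, given by Eq. (19) in general and by Eq. (22) for a weak pulse. The effect is far too small to observe.

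Our derivation is restricted to Ricci-flat plane waves in their vacuum state. For massive loops, the plane-wave result determines the high-frequency index in a general spacetime through the Penrose limit [2]. We have not proved the analogous statement for graviton loops. The cloud has a power-law tail, visible in Eq. (25), and a separate argument would be needed to control it. Section IV B should therefore be read as a result about the limiting plane wave. Backgrounds with matter, including Robertson–Walker spacetimes, require additional channels and counterterms.

## APPENDIX A: CUBIC VERTICES

We evaluate the cubic action on the modes of Section II A. Since $h^{u\mu}=0$, an index contracted with $h^{\mu\nu}$ takes only the values $v$ and $i$.

The photon vertex is $\frac\kappa2h^{\mu\nu}F_{\mu\alpha}F_{\nu\beta}g^{\alpha\beta}$. For $\mu,\nu\in\{v,i\}$, the function $V$ and the derivative $\partial_u$ occur only in the combination $(\partial_u-V\partial_v)A_i$. The wave equation turns this into $\frac12\partial_v^{-1}\partial_j\partial_jA_i$. The vertex is therefore independent of $V$. The same is immediate for the scalar vertex $\frac\kappa2h^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi$.

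The three-graviton action contains three kinds of terms:

1. Terms with a Riemann tensor and three fields vanish, because an index $u$ of the Riemann tensor must be contracted with some $h^{u\mu}$.
2. Terms in which the two derivatives are contracted with each other equal a total derivative plus terms with $\Box h_{\mu\nu}$. By the field equation, the latter are of the first kind.
3. In all other terms the derivatives are $\nabla_v$ or $\nabla_i$, which act on $h^{\mu\nu}$ as ordinary derivatives. Contractions between fields run only over transverse indices.

Together with Eq. (3), this shows that the vertex is the flat-space one, up to a total derivative.

Let the parent have momentum $p_\mu$ and transverse polarisation $\mathbf a$. Let the daughters have momenta $k_\mu$ and $p'_\mu$, fractions $z$ and $1-z$, and conjugated polarisations $\mathbf e$ and $\mathbf b$. Graviton polarisations are squares of these vectors. The relative momentum is $\mathbf P=\mathbf k-z\mathbf p$.

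By Eq. (3), the four-vector associated with $\mathbf e$ has $\varepsilon^u=0$ and $\varepsilon^v=\mathbf e\cdot\mathbf k/k$, and similarly for the others. Products of two polarisation vectors are purely transverse, and

$$
\varepsilon_e\!\cdot\!p=\varepsilon_e\!\cdot\!p'=-\frac{\mathbf e\cdot\mathbf P}{z},\qquad \varepsilon_a\!\cdot\!k=-\varepsilon_a\!\cdot\!p'=\mathbf a\cdot\mathbf P,\qquad \varepsilon_b\!\cdot\!p=\varepsilon_b\!\cdot\!k=\frac{\mathbf b\cdot\mathbf P}{1-z}.
$$

We also need $p\cdot p'=-\mathbf P^2/2(1-z)$ and $k\cdot p'=-\mathbf P^2/2z(1-z)$. Define

$$
Y=\frac{(\mathbf a\cdot\mathbf b)(\mathbf e\cdot\mathbf P)}{z}+\frac{(\mathbf a\cdot\mathbf e)(\mathbf b\cdot\mathbf P)}{1-z}-(\mathbf b\cdot\mathbf e)(\mathbf a\cdot\mathbf P). \tag{A1}
$$

Substitution in the stress tensors gives, up to overall signs,

$$
\mathcal V_{\phi\to h\phi}=\kappa\,\frac{(\mathbf e\cdot\mathbf P)^2}{z^2},\qquad
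\mathcal V_{\gamma\to h\gamma}=\kappa\left[\frac{\mathbf e\cdot\mathbf P}{z}\,Y-\frac{(\mathbf a\cdot\mathbf e)(\mathbf b\cdot\mathbf e)\,\mathbf P^2}{2(1-z)}\right], \tag{A2}
$$

$$
\mathcal V_{h\to\gamma\gamma}=\kappa\left[(\mathbf a\cdot\mathbf P)\,Y-\frac{(\mathbf a\cdot\mathbf e)(\mathbf a\cdot\mathbf b)\,\mathbf P^2}{2z(1-z)}\right]. \tag{A3}
$$

The flat three-graviton vertex is the square of the Yang–Mills structure [20], that is, $\mathcal V_{h\to hh}=\kappa Y^2$. Its normalization agrees with the scalar vertex as $z\to0$, as it must.

Take $\mathbf a=\mathbf e_+$. An outgoing particle of helicity $\pm$ has conjugated polarisation $\mathbf e_\mp$. Using $\mathbf e_\pm\cdot\mathbf e_\pm=0$ and $\mathbf e_+\cdot\mathbf e_-=1$, we obtain for the four choices of daughter helicities

$$
Y_{++}=\frac{P_-}{z(1-z)},\qquad Y_{-+}=\frac{1-z}{z}\,P_+,\qquad Y_{+-}=\frac{z}{1-z}\,P_+,\qquad Y_{--}=0 . \tag{A4}
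$$

These give the table of Section II C. Because $\mathbf P^2=2P_+P_-$, the two terms in Eq. (A2) cancel for $\gamma^+\to h^+\gamma^-$, and those in Eq. (A3) cancel for $h^+\to\gamma^+\gamma^+$.

## APPENDIX B: THE KERNEL FOR A WEAK PULSE

We split the double integral that defines $\chi$ at $\tau=T=L/\bar h$, so that $L\ll T\ll1/\Phi$.

**The region $\tau<T$.** Here the kernel can be expanded in $\mathcal E$. Only even orders occur, since $\mathcal E\to-\mathcal E$ is a rotation.

For $u>u_1>u_2>u'$, write $r_1=u-u_1$, $\ell=u_1-u_2$, $r_2=u_2-u'$ and $\zeta=r_1r_2$. Iterating Eq. (8) gives $B=\tau+B_1+B_2+\dots$, with

$$
B_1=-\int du_1\,(u-u_1)(u_1-u')\,\mathcal E(u_1),\qquad B_2=\int_{u_1>u_2}\zeta\,\ell\;\mathcal E(u_1)\mathcal E(u_2).
$$

The first-order parts of $S$ and $S'$ are

$$
S_1=-\frac1{\tau^2}\int du_1\,(u_1-u')^2\mathcal E(u_1),\qquad S_1'=-\frac1{\tau^2}\int du_1\,(u-u_1)^2\mathcal E(u_1).
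$$

For $2\times2$ matrices, $B^{-1}=(\mathrm{tr}B-B)/\det B$. To second order, $\det B=\tau^2+\tau\,\mathrm{tr}B_2-\frac12\mathrm{tr}B_1^2$. Equation (11) then yields

$$
\frac{K_++K_-}2-\frac1{\tau^3}=-\frac{3\,\mathrm{tr}B_2}{2\tau^4}+\frac{5\,\mathrm{tr}B_1^2}{4\tau^5}+\frac{\mathrm{tr}\,S_1S_1'}{4\tau}
=\int_{u_1>u_2}m\left[\frac{6\zeta^2}{\tau^5}+\frac{3\zeta\ell}{\tau^4}+\frac{\ell^2}{2\tau^3}\right], \tag{B1}
$$

where $m=\frac12\mathrm{tr}[\mathcal E(u_1)\mathcal E(u_2)]$ and we used $(r_1+\ell)(r_2+\ell)=\zeta+\ell\tau$. For constant $\mathcal E$ this reproduces the coefficient $1/10$ in Eq. (23).

We integrate the bracket over $r_1$ and $r_2$ at fixed $\ell$. With $\eta=\ell/\tau$, the result is

$$
\int_\ell^Td\tau\left[\frac{(1-\eta)^5}5+\frac{\eta(1-\eta)^3}2+\frac{\eta^2(1-\eta)}2\right]=\frac T5-\frac\ell2\ln\frac T\ell+\frac{5\ell}{12}+O\!\left(\frac{\ell^2}T\right).
$$

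Since $\mathcal E=-\frac12\partial_u^2\bar h$ and $\bar h$ has compact support, integration by parts gives

$$
\int_{u_1>u_2}m=0,\qquad \int_{u_1>u_2}\ell\,\mathcal E(u_1)\mathcal E(u_2)=-\Phi\cdot1 .
$$

Hence

$$
\chi_<=\frac12\int_{u_1>u_2}m\,\ell\ln\ell+\frac\Phi2\ln T-\frac5{12}\Phi . \tag{B2}
$$

The neglected terms are of relative order $L/T$ and $\Phi T$, both $O(\bar h)$.

**The region $\tau>T$.** If one of the two points lies inside the pulse, then $K_\sigma-\tau^{-3}=O(\bar h^2/\tau^3)$, and the contribution is negligible. Otherwise the points lie at distances $s$ after and $t$ before the pulse, and

$$
B=(\tau-\Phi st)\cdot1+O\!\left(\bar hL+\bar h^2\tau+\bar h\,\Phi st\right).
$$

Here $B$ is a polynomial in $s$ and $t$, so the contour can be moved away from the conjugate points. The corrections then change $\chi$ by $O(\bar h\Phi)$.

To leading order $K_\sigma=(\tau-\Phi st)^{-3}$. Set $s=\lambda\tau$, $t=(1-\lambda)\tau$ and $y=\Phi\tau\lambda(1-\lambda)$, and let $y_0$ be the value of $y$ at $\tau=T$. The prescription $\tau\to\tau-i0$ gives

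$$
\chi_>=\Phi\int_0^1d\lambda\,\lambda(1-\lambda)\int_{y_0}^\infty\frac{dy}{y^2}\left[\frac1{(1-y+i0)^3}-1\right].
$$

The inner integrand equals

$$
\frac3y+\frac3{1-y}+\frac2{(1-y)^2}+\frac1{(1-y)^3},
$$

so its integral is $-3\ln y_0-\frac52-3\pi i+O(y_0)$. Using $\int_0^1\lambda(1-\lambda)\ln[\lambda(1-\lambda)]\,d\lambda=-5/18$, we find

$$
\chi_>=-\frac\Phi2\ln(\Phi T)+\frac5{12}\Phi-\frac{i\pi}2\Phi . \tag{B3}
$$

The dependence on $T$ cancels between Eqs. (B2) and (B3), and their sum is Eq. (21).
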